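\documentclass[a4paper,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\begin{document}
\begin{frontmatter}
\title{The para-Racah polynomials and Leonard's theorem without non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite families of orthogonal polynomials that satisfy a three-term difference equation on their orthogonality grid are classified. No assumption is made on the size or shape of the grid, on the vanishing of the coefficients or on the multiplicities of the eigenvalues. Apart from the families of Leonard's theorem and an elementary reflection class, only the para-Racah polynomials and their four known relatives occur. Equations whose lattices may close into cycles are also classified when the grid has at least ten points, and this bound is sharp. They lead to the Askey--Wilson polynomials at roots of unity and to three sieved para-Racah families, which admit positive weights on any number of lattices.
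\end{abstract}
\end{frontmatter}

\section{Introduction}

The finite families of the Askey scheme \cite{KLS} solve both a recurrence relation in the degree and a difference equation in the variable. Leonard's theorem \cite{Leonard,BI,Ter} provides a converse. If the polynomials orthogonal on a finite grid are the eigenvectors of a tridiagonal matrix with no zero next to the diagonal, then they are $q$-Racah polynomials or one of their limits, the Bannai--Ito polynomials included. The eigenvalues are then distinct. Distinct eigenvalues are also assumed in the generalized Bochner theorem of \cite{VZB}.

The para-Racah polynomials of Lemay, Vinet and Zhedanov \cite{LVZ} escape this theorem. They are orthogonal on two quadratic lattices, their difference equation does not couple these lattices, and their eigenvalues come in pairs. They were preceded by the para-Krawtchouk polynomials \cite{VZ} and followed by the $q$-para-Racah, $q$-para-Krawtchouk and para-Bannai--Ito polynomials \cite{LVZq,BGVZ,PVZ}. Two recent works explain the structure of these examples. Beaulac et al.\ \cite{Beaulac} decompose the representations they carry into two submodules, one for each lattice. Castillo and Gordillo-N\'u\~nez \cite{CG}, building on \cite{Castillo}, show that their functionals solve a Pearson equation, and describe all solutions of that equation for the four non-alternating families. Both works start from known families on a prescribed type of lattice.

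We address the converse question, which to our knowledge has not been answered: what are \emph{all} the finite orthogonal polynomials that satisfy a three-term difference equation? One might expect families on three or more lattices, on two lattices of unrelated lengths, or on lattices of new shapes. Theorem~\ref{thm1} shows that there are none, except for an elementary class whose lattices have at most two points. The five para families thus complete Leonard's list. Theorem~\ref{thm2} treats the larger problem in which the lattices may be periodic. There, families on any number of lattices do exist, and they are all obtained by continuing $q$-para-Racah polynomials at a root of unity, or their degenerations, beyond the truncation.

Consider a set $\cG$ of $N+1\ge2$ distinct complex numbers, the monic polynomial $\Omega$ of degree $N+1$ that vanishes on it, and the functional $\av f=\sum_{x\in\cG}w_xf(x)$ with all $w_x\ne0$. The weights are always assumed to be \emph{regular}: there are monic polynomials $P_0,\dots,P_N$ with $\deg P_n=n$ and $\av{P_nP_k}=h_n\delta_{nk}$, $h_n\neq0$. This is automatic for positive weights on a real grid. With $P_{N+1}=\Omega$, one has \cite{Chihara}
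\begin{gather}
xP_n=P_{n+1}+b_nP_n+u_nP_{n-1},\qquad u_1\cdots u_N\ne0, \label{rec}\\
w_x=\frac{h_N}{P_N(x)\Omega'(x)}. \label{wgen}
\end{gather}
The three-term difference equation reads, for some numbering of the grid,
\begin{align}\label{three}
B_sP_n(x_{s+1})+C_sP_n(x_s)+D_sP_n(x_{s-1})=\lambda_nP_n(x_s),\qquad n,s=0,\dots,N,
\end{align}
with $D_0=B_N=0$. More generally, a \emph{three-point equation} is a relation
\begin{align}\label{point}
\sum_{y\in\cG}L_{xy}P_n(y)=\lambda_nP_n(x),\qquad x\in\cG,\quad n=0,\dots,N,
\end{align}
in which each row of $L$ has at most two non-zero off-diagonal entries. We exclude only the trivial equation, where all the $\lambda_n$ coincide. After subtracting a constant, $\lambda_0=0$, so that $L1=0$ and $L\ne0$.

Functions on $\cG$ are identified with polynomials of degree at most $N$. A matrix $L$ has the $P_n$ as eigenvectors if and only if it does not raise degrees and is \emph{symmetric}, in the sense that
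\begin{align}\label{sym}
w_xL_{xy}=w_yL_{yx}.
\end{align}
Join $x\neq y$ by an edge when $L_{xy}\ne0$. The connected components of this graph will be called \emph{lattices}. A lattice is either \emph{open} (a path, possibly a single point) or \emph{closed} (a cycle). Equation \eqref{three} is the case where all lattices are open. This graph is a familiar tool in the theory of Leonard pairs, see e.g.\ \cite{Hanson}. We also borrow from Magnus \cite{Magnus} the description of lattices by conics and the use of difference equations for Stieltjes functions.

In section 2, the possible grids and weights are found for open lattices. In section 3, the corresponding difference operators are constructed and Theorem~\ref{thm1} is obtained. Closed lattices are treated in section 4, which ends with Theorem~\ref{thm2}. Section 5 discusses positive weights, the connection with sieved polynomials and an exceptional example with $N=8$.

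\section{Orthogonality grid and weights for open lattices}

In this section all lattices are open. If there is only one, Leonard's theorem applies. We therefore suppose that there are at least two.

\subsection{Number of lattices}\label{number}

Let $M$ be the largest number of points in a lattice. Since $L1=0$ and $L\neq0$, we have $M\ge2$. The block of $L$ attached to a lattice $C$ is an irreducible tridiagonal matrix, so its eigenspaces are one-dimensional. The restrictions of $P_0,\dots,P_{|C|-1}$ to $C$ form a basis of eigenvectors. Hence $\lambda_0,\dots,\lambda_{M-1}$ are distinct and every $\lambda_n$ equals one of them. If $\lambda_n=\lambda_k$ with $k<M$, the restriction of $P_n$ to $C$ is a multiple of that of $P_k$ when $k<|C|$, and is zero when $k\ge|C|$.

By \eqref{rec}, $P_{M-1}$ and $P_{M-2}$ have no common zero. A lattice is therefore either \emph{long}, with $M$ points, or \emph{short}, with $M-1$ points. A short lattice is the set of zeros of $P_{M-1}$, so there is at most one.

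Define $k<M$ by $\lambda_M=\lambda_k$. On each long lattice $C$ we have $P_M=c_CP_k$ for some constant $c_C$. Thus
\begin{align}\label{OmC}
\prod_{\xi\in C}(x-\xi)=P_M(x)-c_CP_k(x),
\end{align}
and distinct long lattices have distinct constants $c_C$. The polynomials $P_0,\dots,P_{M-1}$ have distinct eigenvalues, so they form an orthogonal basis for the weights restricted to $C$. In particular $xP_{M-1}$ is orthogonal on $C$ to $P_0,\dots,P_{M-3}$, and $P_M$ restricts to a combination of $P_{M-1}$ and $P_{M-2}$. If all lattices are long, some $c_C$ is non-zero and $k$ is $M-1$ or $M-2$. If there is a short lattice, then $P_M=-u_{M-1}P_{M-2}$ on it and $k=M-2$. This leaves three cases.

\medskip
\noindent\emph{Case $k=M-1$.} All lattices are long, so $M+1\le N$. On each of them, \eqref{rec} gives
\begin{align}
P_{M+1}=\bigl(c_C^2+(b_{M-1}-b_M)c_C-u_M\bigr)P_{M-1}+c_Cu_{M-1}P_{M-2}.
\end{align}
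A lattice with $c_C\ne0$ shows that $\lambda_{M+1}=\lambda_{M-2}$. The coefficient of $P_{M-1}$ must then vanish for every $C$. This is a quadratic equation for $c_C$, so there are exactly two lattices.

\medskip
\noindent\emph{Case $k=M-2$, $M\ge3$.} Now $N\ge2M-2\ge M+1$, and on a long lattice
\begin{align}
P_{M+1}=(c_C-u_M)P_{M-1}+c_C(b_{M-2}-b_M)P_{M-2}+c_Cu_{M-2}P_{M-3}.
\end{align}
Suppose that there are two long lattices. One of them has $c_C\neq0$, so $\lambda_{M+1}=\lambda_{M-3}$. This forces $c_C=u_M$ for both, which is impossible. There is thus one long and one short lattice.

\medskip
\noindent\emph{Case $k=0$, $M=2$.} By \eqref{OmC}, the long lattices are pairs $\{x,\gamma-x\}$ with a common $\gamma$. The short lattice, if present, is $\{b_0\}$. The orthogonality of $P_0$ and $P_1$ on each pair reads
\begin{align}\label{refl}
w_x(x-b_0)+w_{\gamma-x}(\gamma-x-b_0)=0.
\end{align}
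Conversely, take any grid of this form with weights that satisfy \eqref{refl} for some number $b_0$. The operator
\begin{align}
Lf(x)=(x-b_0)\frac{f(x)-f(\gamma-x)}{2x-\gamma}
\end{align}
acts on the grid, is symmetric and does not raise degrees. It therefore gives an equation \eqref{three}. We call this the \emph{reflection class}. It corresponds to the classical quadratic change of variable \cite{Chihara} and contains all even weights.

\subsection{Weights}

Consider the first two cases. Here $N\ge3$, and there are two lattices with $j+1$ and $j'+1$ points, where
\begin{align}\label{sizes}
j=\lfloor N/2\rfloor,\qquad j'=N-1-j.
\end{align}
No eigenvalue has multiplicity greater than two, and $\lambda_1,\lambda_2\ne0$. The kernel of $L$ consists of the functions that are constant on each lattice. It is spanned by $P_0$ and one other polynomial $P_n$, with $n\ge3$. Multiplication by $P_n$ commutes with $L$, so $P_nP_1$ has eigenvalue $\lambda_1$. If $n<N$, this product is orthogonal to neither $P_{n-1}$ nor $P_{n+1}$, which gives a triple eigenvalue $\lambda_1=\lambda_{n-1}=\lambda_{n+1}$. Hence $n=N$, and \eqref{wgen} becomes
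\begin{align}\label{wpara}
w_x=\frac{\kappa_1}{\Omega'(x)}\ \text{ on the first lattice},\qquad
w_x=\frac{\kappa_2}{\Omega'(x)}\ \text{ on the second},
\end{align}
with constants $\kappa_1,\kappa_2$. These are the weights of an isospectral deformation of a persymmetric Jacobi matrix \cite{GTVZ}. Since $P_NP_i$ has eigenvalue $\lambda_i$ and $\av{P_NP_iP_{N-i}}=h_N\neq0$, we also find
\begin{align}\label{pair}
\lambda_i=\lambda_{N-i},\qquad i=0,\dots,N.
\end{align}

\subsection{Shape of the bi-lattice}

For a polynomial $R(x,y)$, set
\begin{align}\label{K}
(KR)(x)=\sum_{y\in\cG}L_{xy}(y-x)R(x,y),\qquad \psi_k=Ky^k=Lx^{k+1}-xLx^k.
\end{align}
For $k<N$, $\psi_k$ has degree at most $k+1$, and its coefficient of $x^{k+1}$ is $d_k=\lambda_{k+1}-\lambda_k$. If $R$ is symmetric, \eqref{sym} gives $\av{KR}=0$. Thus $K$ maps the four-dimensional space of symmetric polynomials of degree at most two into the span of $P_1,P_2,P_3$, and it annihilates some $Q\ne0$. At the end of a lattice, $KQ=0$ says that $Q$ vanishes on the first edge. Moving along the lattice, we see that $Q$ vanishes on every edge.

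Let $M\geq3$ and let $\xi$ be a point with two neighbours. If $Q$ had no term $x^2+y^2$, then $Q(\xi,y)$ would vanish identically and $Q$ would be a multiple of $(x-\xi)(y-\xi)$. This does not vanish on the edges of the other lattice. We may therefore take
\begin{align}\label{conic}
Q(x,y)=x^2-\beta xy+y^2-\gamma(x+y)-\rho.
\end{align}
If $M=2$, there are two edges, and their sums $\sigma_1,\sigma_2$ are distinct by \eqref{OmC}. We then take $Q=(x+y-\sigma_1)(x+y-\sigma_2)$, which is also of the form \eqref{conic}.

The two neighbours of an interior point $x_s$ are the roots of $Q(x_s,\cdot)$. Along each lattice, therefore,
\begin{align}\label{lin}
x_{s+1}+x_{s-1}=\beta x_s+\gamma,\qquad Q(x_s,x_{s+1})=0.
\end{align}
If $\beta=q+q^{-1}\ne\pm2$, a translation makes $\gamma=0$. Then $x_s=aq^s+\bar aq^{-s}$, where $a\bar a=-\rho/(q-q^{-1})^2$ is the same for both lattices. If $\beta=2$ and $\gamma\ne0$, then $x_s=\frac\gamma2(s+a)^2-\frac{\gamma}{8}-\frac{\rho}{2\gamma}$. If $\beta=2$ and $\gamma=0$, the lattices are arithmetic progressions of step $\pm\sqrt\rho$. If $\beta=-2$, the sums $x_s+x_{s+1}$ alternate between the two roots of $t^2-\gamma t-\rho$. These roots are distinct, because the edges do not all have the same sum.

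In this last case $N$ must be odd. Indeed, the leading coefficients in $K(y^kQ)=0$ give $d_{k+2}+2d_{k+1}+d_k=0$ for $k\le N-3$, so $(-1)^kd_k$ is an affine function of $k$. By \eqref{pair}, $d_k=-d_{N-1-k}$. For even $N$ this makes the affine function constant, and then $\lambda_2=d_0+d_1=0$, a contradiction.

Up to an affine map and the orientation of each lattice, the grid $\{x_0,\dots,x_j\}\cup\{y_0,\dots,y_{j'}\}$ is thus one of the following, with $q\ne0,\pm1$:
\begin{align}\label{table}
\begin{array}{lll}
x_s&y_s&\text{type}\\ \hline
aq^s+a^{-1}q^{-s}\quad&cq^s+c^{-1}q^{-s}\quad&\text{$q$-para-Racah}\\
aq^s&cq^s&\text{$q$-para-Krawtchouk}\\
(s+a)^2&(s+c)^2&\text{para-Racah}\\
s+a&s+c&\text{para-Krawtchouk}\\
(-1)^s(s+a)&\pm(-1)^s(s+c)&\text{para-Bannai--Ito, $N$ odd.}
\end{array}
\end{align}

\section{Difference equation and Pearson relation}

We now set up the Askey--Wilson operator in a form that remains valid when its eigenvalues are repeated. It will serve for both open and closed lattices.

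\subsection{Difference operator}

Fix $q\ne0,\pm1$ and $\eta\in\mathbb C$, and put
\begin{align}\label{Qeta}
\beta=q+q^{-1},\qquad x(z)=z+\eta/z,\qquad Q(x,y)=x^2-\beta xy+y^2+\eta(q-q^{-1})^2.
\end{align}
The roots of $Q(x(z),\cdot)$ are $x(q^{\pm1}z)$. Let $\psi_0,\psi_1$ be polynomials of degrees at most one and two. Let $\cK:\mathbb C[x,y]\to\mathbb C[x]$ be the $\mathbb C[x]$-linear map that annihilates the multiples of $Q$ and has $\cK1=\psi_0$, $\cK y=\psi_1$. The operator
\begin{align}
\cL f=\cK\,\frac{f(y)-f(x)}{y-x}
\end{align}
does not raise degrees. Put $G(x,y)=\psi_1(x)+(y-\beta x)\psi_0(x)$ and $G_\pm(z)=G(x(z),x(q^{\pm1}z))$. Interpolation at the two roots of $Q$ gives
\begin{align}\label{AW}
\cL f(x(z))=\frac1{(q-q^{-1})(z-\eta/z)}\sum_\pm\pm G_\pm(z)\,\frac{f(x(q^{\pm1}z))-f(x(z))}{x(q^{\pm1}z)-x(z)}.
\end{align}
For $\eta\ne0$, $G_+$ is a combination of $z^{-2},\dots,z^2$ and $G_-(z)=G_+(\eta/z)$. For $\eta=0$, $G_+$ and $G_-$ are polynomials of degree at most two with the same constant term. Call such pairs \emph{admissible}. They all occur, since $(\psi_0,\psi_1)\mapsto(G_+,G_-)$ is an injective map between five-dimensional spaces. If $g_\pm$ is the coefficient of $z^2$ in $G_\pm$, the coefficient of $x^n$ in $\cL x^n$ is
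\begin{align}\label{lam}
\lambda_n=\frac{g_+(q^n-1)+qg_-(q^{-n}-1)}{(q-1)(q-q^{-1})}.
\end{align}

\subsection{Pearson relation}\label{pearson}

Let $F(X)=\sum_xw_x/(X-x)$ be the Stieltjes function of non-zero weights on a finite grid; regularity is not needed in this subsection. Write $X=x(z)$ and $Y=x(qz)$. We claim that $\av{f\cL g}=\av{g\cL f}$ for all polynomials $f,g$ if and only if
\begin{align}\label{P}
G_-(qz)F(Y)-G_+(z)F(X)=\text{const}\cdot(Y-X).
\end{align}

To see this, note that $f\cL g-g\cL f$ is the image under $\cK$ of $(f(x)g(y)-g(x)f(y))/(y-x)$. These quotients span the symmetric polynomials. Since $\beta\neq-2$, a symmetric polynomial is congruent modulo $Q$ to a polynomial in $x+y$. The symmetry of $\cL$ is hence equivalent to the vanishing of
\begin{align}
Z=\Bigl\langle\cK\frac1{X+Y-x-y}\Bigr\rangle=\sum_{k\ge0}\frac{\av{\cK(x+y)^k}}{(X+Y)^{k+1}},
\end{align}
regarded as a formal series in $1/z$. Modulo $Q(x,y)$,
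\begin{align}
(X+Y-x-y)(X+Y-x-\beta x+y)\equiv Q(x,X+Y-x)=(\beta+2)(X-x)(Y-x).
\end{align}
The image under $\cK$ of the second factor on the left is $G(x,X+Y-x)$. This is a polynomial of degree at most two in $x$, whose coefficient of $x^2$ does not depend on $z$. Partial fractions give
\begin{align}
(\beta+2)Z=\Bigl\langle\frac{G(x,X+Y-x)}{(X-x)(Y-x)}\Bigr\rangle
=\text{const}+\frac{G_+(z)F(X)-G_-(qz)F(Y)}{Y-X}.
\end{align}
As $Z=O(1/z)$, it vanishes if and only if it is constant. This proves the claim.

When \eqref{P} holds, $\cL$ induces a matrix $L$ on the grid. Indeed, if $f$ vanishes on the grid, then $\av{g\cL f}=0$ for all $g$, so $\cL f$ vanishes there too. Let $\xi\ne\xi'$ be grid points with $Q(\xi,\xi')\neq0$. The indicator function of $\xi'$ can be represented by a polynomial $f(y)$ divisible by $(y-\xi)Q(\xi,y)$, and then $L_{\xi\xi'}=\cL f(\xi)=0$. Thus $L$ is symmetric, does not raise degrees, and joins $\xi$ only to roots of $Q(\xi,\cdot)$.

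\subsection{Difference equation on the bi-lattices}

Write $\bar v=\eta/v$ if $\eta\ne0$ and $\bar v=0$ if $\eta=0$. Take an integer $\ell\ge1$ and numbers $a,c$, non-zero if $\eta\neq0$. With $j=\lfloor\ell/2\rfloor$ and $j'=\ell-1-j$, define
\begin{gather}
x_s=aq^s+\bar aq^{-s},\qquad y_s=cq^s+\bar cq^{-s},\qquad
\Pi(x)=\prod_{s=0}^j(x-x_s)\prod_{s=0}^{j'}(x-y_s),\label{Pi}\\
\begin{aligned}
G_+(z)&=z^{-2}(z-aq^j)(z-cq^{j'})(z-\bar a)(z-\bar c),\\
G_-(z)&=q^{\ell-1}z^{-2}(z-a)(z-c)(z-\bar aq^{-j})(z-\bar cq^{-j'}).
\end{aligned}\label{Gpara}
\end{gather}
This pair is admissible. Introduce also
\begin{align}
\tau_k(x)=\prod_{s=0}^{k-1}(x-x_s),\qquad
E_k(z)=z^{-k}\prod_{s=0}^{k-1}(z-aq^s)(z-\bar aq^{-s-1}).
\end{align}
Then $E_k$ is a monic polynomial of degree $k$ in $\zeta=z+\eta/(qz)$. From $x(z)-x_s=z^{-1}(z-aq^s)(z-\bar aq^{-s})$ we get
\begin{align}\label{tel}
\tau_{k+1}(X)=\frac{(z-aq^k)(z-\bar a)}{z}E_k(z),\qquad
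\tau_{k+1}(Y)=q^k\frac{(qz-a)(qz-\bar aq^{-k})}{qz}E_k(z).
\end{align}
Subtracting these relations gives
\begin{align}\label{Dtau}
\frac{\tau_{k+1}(Y)-\tau_{k+1}(X)}{Y-X}=[k+1]E_k(z),\qquad [k]=\frac{q^k-1}{q-1}.
\end{align}
Multiplying \eqref{tel} by its analogue for the $y_s$ gives
\begin{align}\label{PiG}
\Pi(X)=G_+(z)E(z),\qquad \Pi(Y)=G_-(qz)E(z),
\end{align}
where $E$ is the product of $E_j$ and of $E_{j'}$ with $a$ replaced by $c$. It is monic of degree $\ell-1$ in $\zeta$. In particular, $F=1/\Pi$ solves \eqref{P}.

Now take $\ell=N$, $\eta=1$ and generic $q,a,c$, so that $\Pi=\Omega$ for the first line of \eqref{table}. Section~\ref{pearson} yields a matrix $L\ne0$ with $L1=0$ that does not raise degrees, is symmetric for the weights $1/\Omega'(x)$, and joins only consecutive points of each lattice. These properties are invariant under affine maps of the grid. They also pass to any limiting grid with distinct points: normalize $L$ to have norm one and extract a convergent subsequence. Every grid in \eqref{table} is such a limit. For the last four lines, let $\epsilon\to0$ in
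\begin{align}
aq^s+\frac{\epsilon}{aq^{s}},\qquad
\frac{2\cosh\epsilon(s+a)-2}{\epsilon^2},\qquad
\frac{e^{\epsilon(s+a)}-1}{\epsilon},\qquad
\pm(-1)^s\frac{\sinh\epsilon(s+a)}{\epsilon},
\end{align}
and in the same expressions with $c$. Finally, $L$ does not couple the two lattices, so it remains symmetric for all the weights \eqref{wpara}. Together with section 2, this proves the following.

\begin{theorem}\label{thm1}
Let $N\geq1$ and let $P_0,\dots,P_N$ be orthogonal with respect to regular weights on $N+1$ distinct complex points. They satisfy an equation \eqref{three} with the $\lambda_n$ not all equal if and only if one of the following holds.
\begin{enumerate}
\item[(i)] They form one of the families of Leonard's theorem.
\item[(ii)] $N\ge3$, the grid is an affine image of one of the five bi-lattices \eqref{table} with the sizes \eqref{sizes}, and the weights are given by \eqref{wpara}.
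\item[(iii)] They belong to the reflection class: the grid consists of pairs $\{x,\gamma-x\}$ and possibly one more point $b_0$, and the weights satisfy \eqref{refl}.
\end{enumerate}
\end{theorem}

On a real grid the sign of $\Omega'$ alternates. The weights \eqref{wpara} can therefore be made positive exactly when the two lattices interlace. The polynomials of \cite{LVZ} correspond to the third line of \eqref{table}, and their deformation parameter $\alpha$ fixes the ratio $\kappa_1/\kappa_2$.

\section{Closed lattices}

We now consider a three-point equation \eqref{point} that has a closed lattice with $m\ge3$ points. We assume that $N\ge9$.

\subsection{Orthogonality grid}

Keep the notation \eqref{K}, and regard $\psi_k$, $k\le7$, as a binary form of degree $k+1$. If $x$ has two neighbours $y,y'$, the quartic $\Delta=\psi_0\psi_2-\psi_1^2$ takes at $x$ the value
\begin{align}
L_{xy}L_{xy'}(y-x)(y'-x)(y-y')^2\ne0.
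\end{align}
Hence there are unique homogeneous rational functions $\sigma,\pi$, of degrees one and two, such that
\begin{align}\label{psirec}
\psi_{k+2}=\sigma\psi_{k+1}-\pi\psi_k
\end{align}
for $k=0,1$. Their least common denominator $\delta$ divides $\Delta$, so it has degree $e\le4$. The polynomial $R(x,y)=\delta(x)(y^2-\sigma(x)y+\pi(x))$ satisfies $KR=K(yR)=0$. Since no point has more than two neighbours, $R$ vanishes on every edge, in both directions. It follows that \eqref{psirec}, multiplied by $\delta$, holds on $\cG$ for all $k$.

Suppose that $e\ge1$ and put $r=6-e$. The relation just obtained has degree at most $e+k+3$, and the grid has at least ten points. So \eqref{psirec} holds identically for $k\le r$. Iterating it, we find
\begin{align}
\psi_r\psi_{r+2}-\psi_{r+1}^2=\pi^r\Delta,\qquad
\psi_0\psi_{r+2}-\psi_1\psi_{r+1}=\Bigl(\sigma^r+\sum_{1\le i\le r/2}n_i\sigma^{r-2i}\pi^i\Bigr)\Delta,
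\end{align}
with integers $n_i$. The left-hand sides are forms. At a zero of $\delta$ on the projective line, use the first identity if the pole of $\pi$ has at least the order of that of $\sigma$, and the second otherwise. In either case $\Delta$ vanishes there to at least $r$ times the order of $\delta$. Thus $e(6-e)\le4$, which fails for $e=1,2,3,4$.

We conclude that $e=0$, so that $R$ has total degree two. The difference $R(x,y)-R(y,x)$ is $x-y$ times an affine function of $x+y$. It vanishes on two adjacent edges, whose sums differ, so it is zero. Hence all edges lie on a conic \eqref{conic}, and \eqref{lin} holds on every lattice.

For $\beta=\pm2$, the periodic solutions of \eqref{lin} have period at most two. So $\beta\neq\pm2$, and a translation brings the conic to the form \eqref{Qeta}. The closed lattice is $\{x(z_s)\}$ with $z_s=vq^s$ for some $v\neq0$, and $q$ is a primitive $m$-th root of unity. Every closed lattice has $m$ points and is a fibre of the monic polynomial $T$ of degree $m$ defined by
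\begin{align}
T(x(z))=z^m+\eta^mz^{-m}.
\end{align}
The maps $K$ and $\cK$ agree on the grid, so $L$ is induced by $\cL$. By \eqref{AW}, the symmetry \eqref{sym} on a closed lattice reads
\begin{align}\label{cyc}
\frac{w_{x(z_s)}\,G_+(z_s)}{z_s-\eta/z_s}=\frac{w_{x(z_{s+1})}\,G_-(z_{s+1})}{z_{s+1}-\eta/z_{s+1}},\qquad s\in\mathbb Z/m\mathbb Z.
\end{align}
If the grid is this single lattice, \eqref{cyc} determines the weights up to a factor. They are those of the Askey--Wilson polynomials at a root of unity, found by Spiridonov and Zhedanov \cite{SZ}, with special and confluent parameters allowed. It remains to treat the case $N\ge m$.

\subsection{Difference equation}

By \eqref{AW}, $\cL$ commutes with multiplication by $T$. It is therefore symmetric for the functional $\av f'=\av{(T-t)f}$, where $t$ is chosen so that $\av1'=0$. Since $\av{P_m}'=h_m\ne0$, there is a least $\ell$ with $\av{x^\ell}'\ne0$, and $1\le\ell\le m$. The relation $\av{x^i\cL x^{\ell-i}}'=\av{x^{\ell-i}\cL x^i}'$ gives $\lambda_i=\lambda_{\ell-i}$ for $0\le i\le\ell$. By \eqref{lam}, this means that
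\begin{align}
(q^i-q^{\ell-i})(g_+-q^{1-\ell}g_-)=0.
\end{align}
The first factor cannot vanish for both $i=0$ and $i=1$, because $q^2\neq1$. As $L\neq0$, we can rescale it so that $g_+=1$ and $g_-=q^{\ell-1}$. The admissible pair then factors as
\begin{align}
\begin{aligned}
G_+(z)&=z^{-2}(z-b)(z-d)(z-\bar a)(z-\bar c),\\
G_-(z)&=q^{\ell-1}z^{-2}(z-a)(z-c)(z-\bar b)(z-\bar d),
\end{aligned}
\qquad bd=q^{\ell-1}ac.
\end{align}
We shall show that it is of the form \eqref{Gpara}.

Suppose first that $a\ne0$. The operator has the usual bidiagonal action
\begin{align}\label{bidiag}
\cL\tau_{k+1}=\lambda_{k+1}\tau_{k+1}+\varphi_{k+1}\tau_k,\qquad
\varphi_{k+1}=\frac{[k+1](aq^k-b)(aq^k-d)(aq^k-\bar c)}{(q-q^{-1})a^2q^{2k}}.
\end{align}
Indeed, \eqref{AW} and \eqref{Dtau} give
\begin{align}
\frac{\cL\tau_{k+1}}{\tau_k}=\frac{[k+1]}{(q-q^{-1})(z-\eta/z)}
\left(G_+(z)\frac{z-\bar aq^{-k}}{z-\bar a}-q^{-k}G_-(z)\frac{z-aq^k}{z-a}\right).
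\end{align}
The expression in parentheses is a Laurent polynomial. For $\eta\ne0$ it is odd under $z\mapsto\eta/z$, hence divisible by $z-\eta/z$. For $\eta=0$ there is no pole at the origin, because $\tau_k(0)\ne0$. The quotient is thus a polynomial in $x$ of degree at most one, and its value at $z=aq^k$ is $\varphi_{k+1}$. (If $a^2q^{2k}=\eta$, use continuity in $a$, with $G_-(z)=G_+(\eta/z)$.)

Let $j=\lfloor\ell/2\rfloor$ and $j'=\ell-1-j$, so that $\lambda_{j+1}=\lambda_{j'}$ and $j+1<m$. Expand the eigenfunction $P_{j+1}=\sum_kp_k\tau_k$, with $p_{j+1}=1$. Then
\begin{align}
(\lambda_{j+1}-\lambda_k)p_k=\varphi_{k+1}p_{k+1},\qquad k\le j.
\end{align}
If $j'=j$, this gives $\varphi_{j+1}=0$. If $j'=j-1$, the equations for $k=j-1$ and $k=j$ give $\varphi_j\varphi_{j+1}=0$. So $\varphi_{k+1}=0$ for some $k\in\{j,j'\}$. Since $[k+1]\ne0$, the number $aq^k$ is one of $b,d,\bar c$. For $\eta\neq0$ these three zeros of $G_+$ may be relabelled freely. For $\eta=0$ we have $\bar c=0\neq aq^k$, and $b,d$ may be exchanged. We can therefore assume that $b=aq^k$, and then $d=cq^{\ell-1-k}$. Exchanging $(a,b)$ with $(c,d)$ if necessary, we arrive at \eqref{Gpara}.

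The value $a=0$ occurs only for $\eta=0$. If $c\ne0$, we exchange $a$ and $c$. If $a=c=0$, then $bd=0$, and the bidiagonal action holds with $\tau_k=x^k$ and $\varphi_k=-(b+d)[k]/(q-q^{-1})$. The same argument gives $b=d=0$, which is again \eqref{Gpara}.

\subsection{Orthogonality relation}

Normalize the weights by $\av1=1$ and put $H=\Pi F$, so that $H(x)=x^\ell+O(x^{\ell-1})$. In view of \eqref{PiG}, the Pearson relation \eqref{P} becomes
\begin{align}\label{H}
H(Y)-H(X)=[\ell](Y-X)E(z),
\end{align}
the constant being fixed by the leading terms. This equation has a monic polynomial solution $A$ of degree $\ell$. Writing $E=\sum_{k<\ell}e_kE_k$ and using \eqref{Dtau}, we may take
\begin{align}\label{A}
A=\sum_{k=0}^{\ell-1}\frac{[\ell]}{[k+1]}\,e_k\tau_{k+1}\quad\text{if $\ell<m$},\qquad A=T\quad\text{if $\ell=m$}.
\end{align}
The rational function $H-A$ is invariant under $x(z)\mapsto x(qz)$. It is therefore constant on the generic fibres of $T$, and equals $S(T)$ for a rational function $S$. Since $H-A=O(x^{m-1})$, $S$ is bounded at infinity. We have found that
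\begin{align}\label{F}
\sum_{\xi\in\cG}\frac{w_\xi}{x-\xi}=\frac{A(x)+S(T(x))}{\Pi(x)}.
\end{align}
The coefficient of $x^{-k-1}$ in the expansion of $H$ at infinity is $\av{x^k\Pi}$. By \eqref{F}, it vanishes for $0\le k\le m-2$. If $\ell\le m-3$, this contradicts $\av{P_{\ell+1}\Pi}=h_{\ell+1}\ne0$. Hence $\ell\ge m-2$.

Conversely, the right-hand side of \eqref{F} always solves \eqref{P}. If its poles are simple, section~\ref{pearson} provides a symmetric three-point matrix that does not raise degrees. On a single closed lattice, \eqref{cyc} does the same. The outcome is as follows.

\begin{theorem}\label{thm2}
Let $N\ge9$, and suppose that the three-point equation \eqref{point} has a closed lattice with $m$ points. Then, up to an affine change of variable and the normalization of $L$ and $w$, the matrix $L$ is induced by the operator \eqref{AW} with $q$ a primitive $m$-th root of unity. All closed lattices have $m$ points, and one of the following holds.
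\begin{enumerate}
\item[(iv)] $N+1=m$, the grid is $\{x(vq^s)\}$, and the weights satisfy \eqref{cyc} for a non-zero admissible pair $G_\pm$.
\item[(v)] $N\ge m$, the pair $G_\pm$ is \eqref{Gpara} with $\ell\in\{m-2,m-1,m\}$, and the grid and weights are given by \eqref{F}. Here $\Pi$ and $A$ are defined in \eqref{Pi} and \eqref{A}, and $S$ is a rational function, bounded at infinity, for which \eqref{F} has only simple poles.
\end{enumerate}
Conversely, all regular weights as in (iv) or (v) give polynomials that satisfy a non-trivial three-point equation.
\end{theorem}

We call the polynomials in (v) \emph{sieved para-Racah polynomials}. Their eigenvalues are proportional to $(1-q^n)(1-q^{\ell-n})$. Each pole $t$ of $S$ other than $T(x_0)$ and $T(y_0)$ contributes the closed lattice $T(x)=t$, with weights
\begin{align}\label{wsieved}
w_x=\frac{\kappa_t}{T'(x)\Pi(x)},
\end{align}
where $\kappa_t$ is the residue of $S$ at $t$. All remaining points lie in the fibres of $T$ through $x_0$ and $y_0$.

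\section{Special cases}

\subsection{Positive weights on any number of lattices}\label{positive}

Take $q=e^{2\pi i/m}$ with $m\geq3$ and $\eta=1$, so that $T(2\cos\theta)=2\cos m\theta$. Let $I$ be $\{1,\dots,m-1\}$, $\{1,\dots,m\}$ or $\{0,\dots,m\}$ according as $\ell$ is $m-2$, $m-1$ or $m$. For real $\epsilon_0,\epsilon_1$ with $|\epsilon_0|+|\epsilon_1|<\pi$, set
\begin{align}
\Pi(x)=\prod_{k\in I}\Bigl(x-2\cos\frac{k\pi+\epsilon_{k\bmod2}}{m}\Bigr).
\end{align}
This is of the form \eqref{Pi}, the two lattices corresponding to the two parities of $k$. The values of $T$ at the zeros of $\Pi$ are the endpoints of the non-empty interval $J=(-2\cos\epsilon_1,\,2\cos\epsilon_0)$.

For $t\in J$, the fibre $T(x)=t$ consists of $m$ real points. The weights \eqref{wsieved} satisfy \eqref{cyc} on it, by \eqref{PiG} and the identity $(z-1/z)T'(x(z))=m(z^m-z^{-m})$. They also have a constant sign. For $\epsilon_0=\epsilon_1=0$ this is clear, since $m\Pi/T'$ is then $1$, $x+2$ or $x^2-4$. In general, shrink $(\epsilon_0,\epsilon_1)$ linearly to zero. The interval $J$ grows, so no zero of $\Pi$ meets the fibre and no sign changes.

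Let $\mu_t$ be the probability measure on the fibre defined by \eqref{wsieved}. For any probability measure $\nu$ on $J$, the operator $\cL$ is symmetric with respect to
\begin{align}\label{mu}
\mu=\int_J\mu_t\,d\nu(t),
\end{align}
so the orthogonal polynomials of $\mu$ are eigenfunctions of $\cL$. If $\nu$ has $r$ atoms, we get a positive bispectral family on $r$ closed lattices. All three values of $\ell$ in Theorem~\ref{thm2} therefore occur, for every $m\ge3$ and with arbitrarily many lattices.

\subsection{Connection with the $q$-para-Racah and sieved ultraspherical polynomials}

Replacing $S$ by the constant $S(\infty)$ in \eqref{F} leaves the moments of order less than $m+\ell$ unchanged. It hence does not affect $P_0,\dots,P_\ell$. By \eqref{H}, $A$ is constant on each of the two lattices \eqref{Pi}. For generic parameters, the resulting weights are thus of the form \eqref{wpara} with $\Omega=\Pi$. A sieved family therefore begins with the $q$-para-Racah polynomials for $N=\ell$ and continues past their truncation.

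The measures \eqref{mu} are built by a polynomial mapping, in the manner of Geronimo and Van Assche \cite{GVA}, and $\nu$ need not be discrete. Take $\epsilon_0=\epsilon_1=0$. The weights of $\mu_t$ are then uniform for $\ell=m$ and proportional to $4-x^2$ for $\ell=m-2$. Suitable choices of $\nu$ give multiples of $|\sin m\theta|^{2p}d\theta$ and $\sin^2\theta\,|\sin m\theta|^{2p}d\theta$. These are the measures of the sieved ultraspherical polynomials of the first and second kind \cite{AAA}, which explains the name.

\subsection{Case $N=8$}

The bound $N\ge9$ in Theorem~\ref{thm2} cannot be lowered. Take the grid $\{0,\pm3,\pm6\}\cup\{\pm1,\pm4\}$ with the positive weights $w_x=1/|\Omega'(x)|$. At $x=0,3,6,1,4$, the values of $|\Omega'|$ are $5184$, $27216$, $1360800$, $8400$, $67200$. Define $Lf(x)=\sum_yc(x,y)(f(x)-f(y))$, where $c(-x,-y)=c(x,y)$ and the non-zero coefficients are, up to this symmetry,
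\begin{gather*}
c(0,3)=24,\quad c(3,0)=126,\quad c(3,6)=4,\quad c(6,3)=200,\quad c(6,-6)=11,\\
c(1,4)=18,\quad c(4,1)=144,\quad c(1,-1)=88,\quad c(4,-4)=7.
\end{gather*}
Direct substitution gives \eqref{sym} and
\begin{align}
Lx=122x,\qquad Lx^2=162x^2-432,\qquad Lx^3=230x^3-1188x,\qquad Lf=216f
\end{align}
for $f=(x^2-1)(x^2-16)$. Hence $P_0,\dots,P_4$ are eigenvectors. The function $\chi=\operatorname{sign}\Omega'$ is constant on each of the two lattices, so it commutes with $L$. The functions $\chi P_n$ are mutually orthogonal. Moreover, $\chi P_n$ is orthogonal to all degrees below $8-n$, because $\sum_xg(x)/\Omega'(x)=0$ for $\deg g\le7$. Thus $\chi P_n$ is proportional to $P_{8-n}$, and $P_5,\dots,P_8$ are eigenvectors as well. The graph of this equation consists of a cycle of length five and a cycle of length four, so the conclusion of Theorem~\ref{thm2} fails.

\section{Conclusion}

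The non-degeneracy hypothesis has been removed from Leonard's theorem for every $N$. The only additional solutions are the five para families and the reflection class. The features observed for the para-Racah polynomials in \cite{LVZ} are thereby shown to be forced: two lattices whose sizes differ by at most one, deformed persymmetric weights, and the pairing $\lambda_n=\lambda_{N-n}$. For $N\ge9$, allowing closed lattices adds only the Askey--Wilson polynomials at roots of unity and the sieved para-Racah polynomials.

Equations with a closed lattice and $N\le8$ have not been classified here, and the last example shows that they include further solutions. It would also be of interest to examine the spin chains defined by the positive families of section~\ref{positive}, whose spectra contain arbitrarily many free parameters.

\end{document}
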